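\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Ex}{\mathbb{E}}
\title{\bf Approximating socially stable matchings\\ within a factor below 3/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hospitals/Residents problem under Social Stability (HRSS), a resident and a hospital can block a matching only if they are adjacent in a given social network. A largest socially stable matching can be approximated within $3/2$. This has remained the best known ratio, both here and for the classical problem of finding a maximum stable matching when preferences contain ties.

In this paper we give a deterministic polynomial-time algorithm with ratio $3/2-\Omega(1/(\log^8 n\,\log\log n))$, where $n$ is the number of agents. It allows ties on both sides, so it also improves the ratio for maximum stable marriage with ties and incomplete lists. A saving of $\beta$ below $3/2$ would give a saving of order $\beta$ below $2$ for Vertex Cover, so a constant saving cannot be expected. We also show that the linear program used by the algorithm cannot certify a saving larger than $O(\log\log n/\log n)$.
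\end{abstract}

\section{Introduction}
In the \emph{Hospitals/Residents problem} \cite{GS62}, residents are assigned to hospitals of limited capacity, and each agent ranks its acceptable partners. A matching is \emph{stable} if no resident and hospital would both gain by being assigned to each other. When preferences are strict, all stable matchings have the same size \cite{GS85}, which may be only half that of a maximum matching.

Askalidis, Immorlica, Kwanashie, Manlove and Pountourakis \cite{AIKMP13} (see also \cite{AIP13}) studied a weaker notion, \emph{social stability}, under which only acquainted pairs may block. Socially stable matchings can differ in size, and MAX HRSS is the problem of finding a largest one. They gave a $3/2$-approximation algorithm. Adapting a reduction of Hoefer and Wagner \cite{HW13}, they also showed that no smaller constant is possible under the Unique Games Conjecture.

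The same ratio appears when all pairs are acquainted but preference lists contain ties. This problem is known as MAX HRT, or MAX SMTI when all capacities are 1. McDermid \cite{McD09} approximated MAX SMTI within $3/2$, and Kir\'aly \cite{Kir13} and Paluch \cite{Pal14} gave faster algorithms with that guarantee. Cs\'aji \cite{Csa23} obtained $3/2$ for a model containing both ties and unacquainted pairs. Better ratios are known for one-sided ties \cite{IMY14,LP19} and for ties of bounded length \cite{KPT20}. To the best of our knowledge none was known in general; see \cite{MT26} for a recent account.

Any improvement must be in the lower-order term. A recent preprint of OpenAI \cite{OAI26} proves that Vertex Cover is NP-hard to approximate within any constant below 2. With the reduction in \cite{AIKMP13}, this makes every constant below $3/2$ NP-hard for MAX HRSS. For MAX SMTI the same threshold holds under the strong Unique Games Conjecture \cite{DMM22}. For Vertex Cover itself, inverse polylogarithmic savings have long been known \cite{BE85,MS85}, and the best ratio is Karakostas's $2-\Theta(1/\sqrt{\log n})$ \cite{Kar09}.

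In this paper we obtain such a saving for MAX HRSS with ties, and hence for MAX HRT and MAX SMTI. The ratio is
\[
\frac32-\Omega\!\left(\frac{1}{\log^8 n\,\log\log n}\right)
\]
(Theorem \ref{main}), and its proof uses none of the hardness results above.

Several tools come from earlier work. Priorities derived from a linear program were used for one-sided ties in \cite{IMY14,LP19}. Replacing a pair by parallel contracts follows Yokoi \cite{Yok21} and Cs\'aji \cite{Csa23}, and goes back to Kir\'aly's promotion step. Contracts that divide a fixed total resemble the assignment game \cite{SS71}, and the use of many consecutive levels resembles \cite{Kav14}. We also use one round of lift-and-project \cite{BCC93,LS91} and ball growing \cite{Awe85}, the latter much as in \cite{BE85,MS85}. The main new step perturbs the contracts on a few well-separated clusters and shows that the matching must then grow.

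Section \ref{pre} gives definitions and the linear program. In Section \ref{red} we reduce to stable marriage with contracts. Section \ref{approx} presents the algorithm and its analysis. In Section \ref{limits} we bound what further improvement is possible, and Section \ref{open} lists some open problems.

\section{Preliminary definitions and results}\label{pre}
An instance of HRSS consists of residents, hospitals with capacities, a set $E$ of acceptable resident-hospital pairs, and a set $A\subseteq E$ of \emph{acquainted} pairs. Each agent ranks its acceptable partners. Throughout, \emph{ties are allowed}. A \emph{matching} is a subset of $E$ that assigns each resident at most once and respects the capacities. A pair $(r,h)\in A$ \emph{socially blocks} a matching if (i) $r$ is unassigned or strictly prefers $h$ to his hospital, and (ii) $h$ is undersubscribed or strictly prefers $r$ to one of its assignees. A matching with no such pair is \emph{socially stable}. The case of unit capacities is called SMISS, and its agents are called men and women.

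\begin{proposition}\label{clone}
An HRSS instance with $N$ agents can be transformed in polynomial time into an SMISS instance with at most $N^2$ agents, such that a socially stable matching in either instance yields one of the same size in the other.
\end{proposition}
\begin{proof}
We use the standard cloning construction. No capacity need exceed the number of residents. Replace a hospital $h$ of capacity $c$ by $c$ women who have the list and acquaintances of $h$, and who are tied in each resident's list. For any matching in the new instance, $(r,h)$ socially blocks its projection if and only if $r$ socially blocks it with some clone of $h$.
\end{proof}

From now on we fix an SMISS instance with $n\ge4$ agents. We write $u$ for a man and $w$ for a woman, and $E(v)$ for the set of pairs containing an agent $v$. Logarithms are to base 2, and $t^+=\max\{t,0\}$.

For $x\in\mathbb R^E_{\ge0}$, the \emph{mass} of $F\subseteq E$ is $x(F)=\sum_{e\in F}x_e$. We put $x(v)=x(E(v))$ and $|x|=x(E)$. For $e\in E(v)$ let $T_v(e)=\{f\in E(v):f\succeq_v e\}$. These sets and the empty set are the \emph{top segments} of $v$, and they form a chain. Let $P$ be the polytope
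\[
x\ge0,\qquad x(v)\le1\ \text{ for all }v,\qquad x(T_u(e))+x(T_w(e))\ge1\ \text{ for all }e=(u,w)\in A .
\]
Our linear program maximises $|x|$ over $P$, subject to the following condition for every top segment $T$ of every agent: there are $p\in[0,1]$, $y\in pP$ and $y'\in(1-p)P$ with
\begin{equation}\label{lift}
x=y+y',\qquad y(T)=p,\qquad y'(T)=0 .
\end{equation}
This program has polynomial size. The incidence vector of a socially stable matching is feasible, with every $p\in\{0,1\}$. Fix an optimal solution $x$. Then $|x|$ is at least the size of a maximum socially stable matching.

For $e\in E(v)$ define
\[
\lo_v(e)=1-x(T_v(e)),\qquad \hi_v(e)=1-x(\{f\in E(v):f\succ_v e\}).
\]
Thus $0\le\lo_v(e)\le\hi_v(e)\le1$, and $e\succ_v f$ implies $\lo_v(e)\ge\hi_v(f)$. For $e=(u,w)\in A$ we have $\lo_u(e)+\lo_w(e)\le1$, and we give $e$ the length
\[
\ell(e)=|\lo_u(e)-\hf|+|\lo_w(e)-\hf| .
\]
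The \emph{distance} between two agents is the length of a shortest path of acquainted pairs joining them, possibly $0$ or $\infty$. The next lemma is our only use of \eqref{lift}.

\begin{lemma}\label{coh}
Let $X$ be a set of agents of diameter at most $r$, and let $N_v$ be a top segment of $v$ for each $v\in X$. Put $B=\sum_{v\in X}(3r+2|x(N_v)-\hf|)$. Among the pairs $(u,w)$ with $u,w\in X$, those lying in both $N_u$ and $N_w$ have mass at most $B$. So do those lying in neither.
\end{lemma}
\begin{proof}
For every agent $v$, let $T^*_v$ be a top segment whose mass is closest to $\hf$. Every top segment $N$ of $v$ satisfies $x(N\triangle T_v^*)\le2|x(N)-\hf|$. It therefore suffices to prove the bound $3r|X|$ when $N_v=T_v^*$ for all $v\in X$.

We may assume that $X$ contains a man $c$. Apply \eqref{lift} to $T_c^*$, and define nonnegative functions on the agents by
\[
\phi(u)=p-y(T^*_u),\quad \phi(w)=y(T^*_w),\qquad \phi'(u)=y'(T^*_u),\quad \phi'(w)=1-p-y'(T^*_w).
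\]
Both vanish at $c$. For $e=(u,w)\in A$, the numbers
\[
y(T_u(e))+y(T_w(e))-p\quad\text{and}\quad y'(T_u(e))+y'(T_w(e))-(1-p)
\]
are nonnegative, and their sum is $1-\lo_u(e)-\lo_w(e)\le\ell(e)$. Replacing $T_u(e),T_w(e)$ by $T_u^*,T_w^*$ changes each of them by at most $2\ell(e)$. Hence $\phi$ and $\phi'$ change by at most $3\ell(e)$ along $e$, and both are at most $3r$ on $X$.

The pairs lying in both segments have $y$-mass at most $\sum_{w\in X}\phi(w)$ and $y'$-mass at most $\sum_{u\in X}\phi'(u)$. The pairs lying in neither have $y$-mass at most $\sum_{u\in X}\phi(u)$ and $y'$-mass at most $\sum_{w\in X}\phi'(w)$. In each case the total is at most $3r|X|$.
\end{proof}

\section{Reduction to stable marriage with contracts}\label{red}
Suppose that each pair $e=(u,w)$ is given a finite set of \emph{offers} $(a,b)\in[0,1]^2$, always including $(1,0)$ and $(0,1)$. The offer $(a,b)$ yields a \emph{contract} on $e$, with value $\min\{a,\hi_u(e)\}$ to $u$ and $\min\{b,\hi_w(e)\}$ to $w$. The contracts from $(1,0)$ and $(0,1)$ are called \emph{extreme}. Each $e\in A$ also carries a \emph{social} contract, with values $\lo_u(e)$ and $\lo_w(e)$. No contract on $e$ is worth more than $\hi_v(e)$ to $v$. The two values of a social or extreme contract sum to at most 1.

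For each $v$, fix a strict order on $E(v)$ that refines the preferences of $v$. Agent $v$ ranks contracts by value, breaks ties using this order, and breaks the remaining ties arbitrarily. Every contract is preferred to being unmatched. The Gale--Shapley algorithm \cite{GS62}, which applies unchanged to parallel edges, finds a stable set of contracts. We call this an \emph{outcome} and identify it with its underlying matching.

Let $M$ be an outcome and $I$ the set of agents it matches. For $v\in I$, let $\theta_v$ be the value to $v$ of its contract. A pair $e\in E(v)$ is \emph{closed at} $v$ if $v\in I$ and $\hi_v(e)\le\theta_v$. A pair that is closed at neither end is \emph{open}.

\begin{lemma}\label{outcome}
(i) $M$ is socially stable. (ii) If one end of a pair is unmatched, then the other end is matched and the pair is closed there. (iii) If $(u,w)$ is open and has the offer $(a,b)$, then $u,w\in I$, and $\theta_u\ge a$ or $\theta_w\ge b$.
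\end{lemma}
\begin{proof}
If $e\succ_v f$, then $v$ ranks the social contract on $e$ above every contract on $f$. A social blocking pair would therefore give a blocking contract, which proves (i). If $u$ is unmatched, the contract from $(0,1)$ on $e=(u,w)$ blocks unless $w\in I$ and $\theta_w\ge\hi_w(e)$. This and its mirror image give (ii). In (iii), both ends are matched by (ii), and if both inequalities failed then the contract from $(a,b)$ would block.
\end{proof}

For $v\in I$ we use the following notation:
\begin{itemize}
\item $c_v$ is the mass of the pairs closed at $v$;
\item $N_v$ is the set of the other pairs of $E(v)$, which is a top segment;
\item $o_v$ is the mass of the pairs joining $v$ to unmatched agents;
\item $d_v$ is the mass of the open pairs at $v$.
\end{itemize}
We also put $\Lambda=\sum_{v\in I}\bigl((1-x(v))+(\theta_v-o_v)\bigr)$.

\begin{lemma}\label{acct}
We have $o_v\le c_v\le\theta_v$ for all $v\in I$, and
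\begin{equation}\label{ident}
3|M|-2|x|=\Lambda+\sum_{(u,w)\in M}(1-\theta_u-\theta_w).
\end{equation}
Moreover $\sum_{v\in I}(c_v-o_v)\le\Lambda$, and each of
\[
|c_v-\theta_v|,\qquad|o_v-\theta_v|,\qquad|x(N_v)-(1-\theta_v)|,\qquad|d_v-(1-\theta_v)|
\]
has sum at most $2\Lambda$ over $v\in I$.
\end{lemma}
\begin{proof}
Lemma \ref{outcome}(ii) gives $o_v\le c_v$. If $f$ is a best pair closed at $v$, then $c_v\le\hi_v(f)\le\theta_v$. Since every pair has a matched end,
\[
2|x|=\sum_{v\in I}(x(v)+o_v)=2|M|+\sum_{v\in I}\theta_v-\Lambda,
\]
which is \eqref{ident}. The sums of $c_v-o_v$, $\theta_v-c_v$ and $\theta_v-o_v$ are clearly at most $\Lambda$. So is the sum of $|x(N_v)-(1-\theta_v)|=|(\theta_v-c_v)-(1-x(v))|$. Finally, a pair of $N_v$ that is not open joins two matched agents and is closed at its other end. Hence $\sum_v(x(N_v)-d_v)\le\sum_v(c_v-o_v)\le\Lambda$.
\end{proof}

If all offers have $a+b\le1$, then \eqref{ident} gives $|x|\le\frac32|M|$. To do better we must make the right-hand side of \eqref{ident} large.

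\section{Approximating MAX HRSS}\label{approx}
The algorithm has two stages. Informally, the first stage either beats $3/2$ or returns an outcome in which almost all values are close to $\hf$. The second stage favours the men of a few clusters, and so forces many values to rise. We show that this must make \eqref{ident} large or leave many women without a partner. We then show that leaving many women without a partner also makes \eqref{ident} large.

We use a large constant $C\ge6$, a small constant $q$ that is a power of $\hf$, and a small rational constant $\varepsilon$. They are chosen in this order. Put
\[
\gamma=\frac1{30000\lceil\log n\rceil},\qquad\delta=\varepsilon\gamma^2,\qquad\kappa=\frac{\delta^2}{\gamma}=\varepsilon\gamma\delta,\qquad\eta=\frac1{\lceil10\kappa^{-2}\rceil\lceil\log(1/\kappa)\rceil}.
\]
We take $\varepsilon$ small enough that $20C\delta\le\gamma$. The constants hidden in $O(\cdot)$ never depend on $q$ or $\varepsilon$. They do not depend on $C$ until $C$ is fixed in Lemma \ref{cost}.

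\subsection{The first stage}
Give every pair the additional offers $(j\eta,\,1-(j+1)\eta)$ for $0\le j<1/\eta$. Let $M$ be an outcome. From now on the unprimed symbols $I,\theta,c,N,o,d,\Lambda$ refer to $M$. Put $m=|M|$ and $\Delta=3m-2|x|$. By \eqref{ident}, $0\le\Lambda\le\Delta$.

Agents in $I$ are \emph{inner} and the others are \emph{outer}. A pair of $M$ is \emph{regular} if its contract is social and both of its values differ from $\hf$ by less than $\kappa$. Such a pair has length less than $2\kappa$.

If $\Delta$ is large then $M$ is already good enough. So until the proof of Theorem \ref{main} we assume that
\begin{equation}\label{tight}
\Delta\le\eta\kappa m/\gamma .
\end{equation}
In particular $\Lambda\le\Delta\le\kappa^2m$.

\begin{lemma}\label{first}
(i) Only $O(\kappa m)$ inner agents have $|\theta_v-\hf|\ge\kappa$.
(ii) Only $O(\kappa m/\gamma)$ pairs of $M$ are irregular.
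(iii) If $z_v$ is any one of $\theta_v$, $c_v$, $o_v$, $d_v$, $x(N_v)$, then $\sum_{v\in I}|z_v-\hf|=O(\kappa m)$.
\end{lemma}
\begin{proof}
Every open pair satisfies $\theta_u+\theta_w\ge1-2\eta$. Otherwise the offer with $j=\lfloor\theta_u/\eta\rfloor+1$ would contradict Lemma \ref{outcome}(iii).

Let $a(\tau)$ be the number of inner agents with $\theta_v\le\hf-\tau$, and let $\tau\in[\kappa/2,\kappa]$. The open pairs at these agents lead to agents of value at least $\hf+\tau-2\eta$. There are at most $a(\tau-2\eta)$ of the latter, because the two values of a contract sum to at most 1. Comparing the sums of $d_v$ over the two sets and using Lemma \ref{acct},
\[
(\hf+\tau)\,a(\tau)\le(\hf-\tau+2\eta)\,a(\tau-2\eta)+4\Lambda .
\]
Hence $(1+\kappa)a(\tau)\le a(\tau-2\eta)+8\Lambda$. Apply this $J=\lfloor\kappa/(4\eta)\rfloor\ge\kappa^{-1}\log(1/\kappa)$ times, starting from $\tau=\kappa$. We obtain
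\[
a(\kappa)\le2m(1+\kappa)^{-J}+8\Lambda/\kappa\le10\kappa m .
\]
An agent of value at least $\hf+\kappa$ has a partner counted by $a(\kappa)$, so (i) follows.

Each extreme contract in $M$ has an end counted in (i). Each contract from one of the additional offers contributes at least $\eta$ to \eqref{ident}, so $M$ has at most $\Delta/\eta\le\kappa m/\gamma$ of them. This proves (ii). Statement (iii) follows from (i) and Lemma \ref{acct}.
\end{proof}

\subsection{The second stage}
\begin{lemma}\label{cores}
In polynomial time we can find subsets of $I$, called \emph{cores}, that cover all but $m/25$ inner agents and are at distance more than $4\gamma$ from one another. The set of all agents within distance $2\gamma$ of a core, called its \emph{cluster}, has diameter at most $1/100$.
\end{lemma}
\begin{proof}
While inner agents remain, pick one, and let $B_j$ be the set of remaining inner agents within distance $4j\gamma$ of it. Take the least $j\ge0$ with $|B_{j+1}|\le1.02|B_j|$. Make $B_j$ a core and remove $B_{j+1}$. Since $1.02^j\le n$, we have $j\le36\log n$, and the cluster has diameter at most $(8j+4)\gamma\le1/100$. At most $0.02|I|=m/25$ agents are removed without entering a core.
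\end{proof}

The clusters are disjoint. Among the multiples of $(C+1)\delta$ in $[0,\gamma-C\delta]$, choose $\xi$ to minimise the number of inner men whose distance to the nearest core lies in $(\xi-\delta,\xi+C\delta]$. These intervals are disjoint, so this number is $O(C\delta m/\gamma)$.

Declare each cluster, together with its core, \emph{active} with probability $q$. We need only pairwise independence, so the standard construction over a finite field gives a sample space of polynomial size. Expectations refer to this space. Define
\begin{align*}
L&=\{\text{inner women within distance $\xi$ of an active core}\},\\
R&=\{\text{inner men within distance $\xi+C\delta$ of an active core}\}.
\end{align*}
These sets have the following properties.
\begin{itemize}
\item[(P1)] An inner man within distance $C\delta$ of $L$ belongs to $R$.
\item[(P2)] An agent within distance $\gamma$ of $R\cup L$ lies in an active cluster.
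\item[(P3)] $|R|-|L|\le O(C\delta m/\gamma)$.
\end{itemize}
The first two are immediate. For (P3), consider a man of $R$ whose partner in $M$ is not in $L$. Either his pair is irregular, or it has length less than $\delta$ and he is one of the men counted in the choice of $\xi$.

Put $s_v=\delta$ for $v\in R\cup L$ and $s_v=0$ for all other agents. The \emph{levels} are the numbers $\delta/2$, $\kappa(1+j/n)$ and $\delta(2+j/n)$, for $0\le j\le n$. They all lie in $[\kappa,3\delta]$. Discard the additional offers of the first stage. Instead, give each pair $(u,w)$ \emph{whose man is inner} the offers
\begin{equation}\label{offers}
\bigl(\hf+s_u-\lambda,\ \ \hf-s_w+\lambda\bigr)\qquad\text{for every level }\lambda .
\end{equation}
We call the resulting contracts \emph{level contracts}. Let $M'$ be an outcome. The whole algorithm is as follows.

\begin{quote}
\begin{enumerate}
\item Solve the linear program and compute the first-stage outcome $M$.
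\item Compute the cores, the clusters and $\xi$.
\item For each point of the sample space, compute $R$, $L$ and $M'$.
\item Return the largest of the matchings found.
\end{enumerate}
\end{quote}
It is deterministic and runs in polynomial time. By Lemma \ref{outcome}(i) its output is socially stable.

\subsection{Analysis}
Primed symbols refer to $M'$, and $g=|M'|-m$. Agents of $I\setminus I'$ are \emph{lost}, and agents of $I'\setminus I$ are \emph{new}. Let $h$ be the number of lost women. Every pair has an inner end, so $|M'|\le2m$. By Lemma \ref{outcome}(ii) applied to $M$,
\begin{equation}\label{newman}
\text{if a new man is matched to $w$ in $M'$, then $w$ is inner and }\theta'_w\le\theta_w .
\end{equation}

For a social or extreme contract of $M'$ on $(u,w)$, put $\zeta=1-\theta'_u-\theta'_w\ge0$ and
\begin{equation}\label{len}
\ell=|\theta'_u-\hf|+|\theta'_w-\hf|=2(\theta'_u-\hf)^++2(\theta'_w-\hf)^++\zeta .
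\end{equation}
For a social contract, $\ell$ is the length of the pair. For an extreme contract, $\ell\ge\hf$. Summing $\zeta$ over these contracts, define
\[
\Gamma=\Lambda'+\sum\zeta+g^++\kappa m .
\]
The error sums in Lemma \ref{acct}, for both $M$ and $M'$, and those in Lemma \ref{first}(iii) are all $O(\Gamma)$. We use this repeatedly. Also, the number of irregular pairs is $O(\Gamma/\gamma)$.

Call a level $\lambda$ \emph{vacant} if no woman has $\theta'_w=\hf-s_w+\lambda$. There are fewer than $n+1$ women, so each of $[\kappa,2\kappa]$ and $[2\delta,3\delta]$ contains a vacant level. Define a set of men and a set of women by
\[
H_\lambda=\{u\in I\cap I':\theta'_u\ge\hf+s_u-\lambda\},\qquad W_\lambda=\{w\in I':\theta'_w<\hf-s_w+\lambda\}.
\]

\begin{lemma}\label{level}
Let $\lambda$ be vacant. (i) If a pair that is open in $M'$ joins an inner man $u$ to a woman of $W_\lambda$, then $u\in H_\lambda$. (ii) $M'$ matches every man of $H_\lambda$ to a woman of $W_\lambda$.
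\end{lemma}
\begin{proof}
Part (i) is Lemma \ref{outcome}(iii) for the offer \eqref{offers}. For (ii), let $u\in H_\lambda$ be matched to $w$. As $\lambda$ is vacant, it is enough to show that $\theta'_w\le\hf-s_w+\lambda$. If they have a level contract, then its level is at most $\lambda$ and the inequality follows.

Otherwise $\theta'_w\le1-\theta'_u\le\hf-s_u+\lambda$, which suffices unless $w\in L$ and $u\notin R$. Suppose that the inequality fails in that case. Then both values are at least $\hf-3\delta$ and their sum is at most 1, so $\ell\le6\delta$. The contract is therefore social, and (P1) gives $u\in R$, a contradiction.
\end{proof}

Fix a vacant level $\lambda\in[\kappa,2\kappa]$, and write $H=H_\lambda$ and $W=W_\lambda$.

\begin{lemma}\label{rise}
(i) $\sum_{u\in H}(\theta'_u-\hf)^+=O(\Gamma)$.
(ii) Only $O(\Gamma)$ women of $W$ are matched to new men.
(iii) $\sum_{w}(\theta'_w-\hf-3\delta)^+=O(\Gamma)$, where $w$ ranges over the women of $I'$.
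\end{lemma}
\begin{proof}
For $w\in W$, consider the pairs that are open in $M'$ and join $w$ to inner men. If $w$ is outer, their mass is $d'_w$. If $w$ is inner, her pairs with outer men lie outside $N_w$, so the mass is at least $d'_w-(x(N'_w)-x(N_w))^+$. Up to errors of total size $O(\Gamma)$, both $d'_w$ and $x(N'_w)$ equal $1-\theta'_w>\hf-2\kappa$, and $x(N_w)$ equals $\hf$. The total mass of these pairs is thus at least $|W|/2-O(\Gamma)$.

By Lemma \ref{level}(i), this mass is at most $\sum_{u\in H}d'_u\le\sum_{u\in H}(1-\theta'_u)+O(\Gamma)$. Therefore
\[
\frac{|W|-|H|}{2}+\sum_{u\in H}(\theta'_u-\hf)\le O(\Gamma).
\]
Each term of the sum is at least $-2\kappa$. By Lemma \ref{level}(ii), $|W|-|H|$ is at least the number of women in (ii). This proves (i) and (ii).

For (iii), take a vacant $\mu\in[2\delta,3\delta]$. Let $\overline H$ be the set of men of $I\cap I'$ outside $H_\mu$, and $\overline W$ the set of women of $I'$ outside $W_\mu$. Values in $M'$ are below $\hf$ on $\overline H$ and at least $\hf+\delta$ on $\overline W$. By Lemma \ref{level}(i), all pairs at $\overline H$ that are open in $M'$ lead to $\overline W$. Hence
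\[
|\overline H|/2\le\sum_{w\in\overline W}(1-\theta'_w)+O(\Gamma).
\]
By Lemma \ref{level}(ii), each woman of $\overline W$ is matched into $\overline H$ or to a new man. The latter happens $O(\kappa m)$ times, by \eqref{newman} and Lemma \ref{first}(i). So $|\overline W|\le|\overline H|+O(\Gamma)$, and $\sum_{w\in\overline W}(\theta'_w-\hf)=O(\Gamma)$. Every woman with $\theta'_w\ge\hf+3\delta$ is in $\overline W$, which gives (iii).
\end{proof}

\begin{lemma}\label{men}
The number of lost men and the number of new men are each at most $2h+O(\Gamma)$.
\end{lemma}
\begin{proof}
Let $k$ be the number of lost men. Then there are $k+g$ new men and $h+g$ new women. The pairs joining lost men to outer women have mass at least $k/2-O(\kappa m)$. By Lemma \ref{outcome}(ii), all of these women are new. Each has mass at most 1, so $k/2\le h+g+O(\kappa m)$.
\end{proof}

The two values of a level contract may sum to more than 1, so some terms of \eqref{ident} for $M'$ can be negative. The next lemma shows that most of this loss cancels.

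\begin{lemma}\label{cost}
For a suitable absolute constant $C$, we have $\Gamma=O(g^++\kappa m+\delta h)$.
\end{lemma}
\begin{proof}
Let $n_R$ and $n_L$ count the agents of $R$ and of $L$, respectively, that hold level contracts in $M'$. The values of a level contract sum to at most $1+s_u-s_w$. So \eqref{ident} gives
\begin{equation}\label{gain}
3g+\Delta\ge\Lambda'+\sum\zeta-\delta(n_R-n_L).
\end{equation}
Social and extreme contracts between $R$ and $L$ use equally many agents from each set. Hence
\[
n_R-n_L\le|R|-|L|+h+k_1+k_2 ,
\]
where $k_1$ is the number of new men, and $k_2$ is the number of social or extreme contracts of $M'$ that join $L$ to an inner man outside $R$.

Each of these $k_2$ contracts has $\ell>C\delta$, by (P1) if it is social and trivially if it is extreme. By \eqref{len},
\[
(C-6)\delta\le2(\theta'_u-\hf)^++2(\theta'_w-\hf-3\delta)^++\zeta,
\]
and $u\in H$ whenever the first term is positive. Lemma \ref{rise} now gives $(C-6)\delta k_2\le K_0\Gamma$ for an absolute constant $K_0$. Fix $C=2K_0+6$, so that $\delta k_2\le\Gamma/2$.

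By (P3), $\delta(|R|-|L|)\le O(\delta^2m/\gamma)=O(\kappa m)$. By Lemma \ref{men}, $\delta k_1\le2\delta h+O(\delta\Gamma)$. Substituting in \eqref{gain} and using $\Delta\le\kappa m$,
\[
\Gamma\le4g^++O(\kappa m)+3\delta h+O(\delta\Gamma)+\Gamma/2 .
\]
The lemma follows when $\varepsilon$ is small.
\end{proof}

We next show that $h+\Gamma$ is large on average. Let $\Phi$ be the mass of the pairs that are open in $M$ and join a man of $R$ to a woman outside $L$.

\begin{lemma}\label{force}
$\delta\Phi=O(h+\Gamma)$ and $\Ex\,\Phi\ge qm/6$.
\end{lemma}
\begin{proof}
For $v\in I\cap I'$ put $r_v=x(N_v\setminus N'_v)=(c'_v-c_v)^+$. A pair of $N_v\setminus N'_v$ joins $v$ to an inner agent. Either that agent is lost, or the pair is counted in $c'_v-o'_v$. Lemmas \ref{acct} and \ref{men} therefore give $\sum_vr_v=O(h+\Gamma)$. Since
\[
\theta'_v-\hf\le r_v+(\theta'_v-c'_v)+|c_v-\hf| ,
\]
only $O((h+\Gamma)/\delta)$ agents of $I\cap I'$ have $\theta'_v\ge\hf+\delta/2$.

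Consider a pair counted in $\Phi$. If it is closed in $M'$ at an end $v$, it is counted in $r_v$. Otherwise it is open in $M'$. Its offer at level $\delta/2$ is $(\hf+\delta/2,\hf+\delta/2)$, so one of its ends has $\theta'_v\ge\hf+\delta/2$. This proves the first statement.

The pairs open in $M$ have mass $\hf\sum_{v\in I}d_v\ge m/2-O(\kappa m)$. Those whose man is in no core have mass at most $m/25$. Apply Lemma \ref{coh} to the inner agents of each cluster. It shows that the open pairs with both ends in one cluster have total mass at most $0.06m+O(\kappa m)$. For small $\varepsilon$, the remaining open pairs have mass at least $m/3$. Each of them is counted in $\Phi$ whenever the man's cluster is active and the woman is in no active cluster. This has probability at least $q(1-q)\ge q/2$.
\end{proof}

It remains to bound $h$ from above. Call a woman \emph{crowded} if she lies in an active cluster and her pairs with men of \emph{other} active clusters have mass more than $1/8$. By pairwise independence and Markov's inequality, a given woman is crowded with probability at most $8q^2$.

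A \emph{window pair} of an inner man $u$ is a pair $e\in N_u$ with $\hi_u(e)\le\hf+\delta$. The window pairs of $u$ have mass at most $\delta+|c_u-\hf|$, and they do not depend on which clusters are active. Let $\Xi$ be the mass of all window pairs whose woman is crowded. Then
\begin{equation}\label{xi}
\Xi=O(\delta m)\qquad\text{and}\qquad\Ex\,\Xi=O(q^2\delta m).
\end{equation}

\begin{lemma}\label{lost}
$h=O(\Xi+\Gamma/\gamma)$.
\end{lemma}
\begin{proof}
We count three kinds of lost women.

\medskip\noindent\emph{Case (i): lost women in no active cluster.} From such a woman $w_0$ we follow the alternating path $w_0,u_1,w_1,u_2,\dots$, where $(u_i,w_{i-1})\in M$ and $(u_i,w_i)\in M'$. We stop on meeting an irregular pair of $M$, a man of $R$, or an extreme contract of $M'$. We claim that the path continues until one of these occurs. Note that each agent ranks its social contracts in the same order in both stages.

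Suppose that $(u_i,w_{i-1})$ is regular, and that $w_{i-1}$ is lost or prefers its contract to her contract in $M'$. This social contract does not block $M'$. So $u_i$ is matched in $M'$ and prefers his contract there, whence $\theta'_{u_i}\ge\theta_{u_i}>\hf-\kappa$.

If $u_i\notin R$, then $u_i\in H$. His contract in $M'$ is not a level contract, because those are worth at most $\hf-\kappa$ to him. If it is not extreme, it is social and does not block $M$. Then $w_i$ is matched in $M$ and prefers her contract in $M$. Thus the argument repeats, and the claim holds.

The paths from different lost women lie in different components of $M\cup M'$. So only $O(\Gamma/\gamma)$ of them stop at an irregular pair. On any other path, add up the lengths of the pairs of $M$ and the numbers $\ell$ of the contracts of $M'$. The total is at least $\gamma$. This follows from (P2) if the path reaches $R$, and from $\ell\ge\hf$ if it reaches an extreme contract.

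Each pair of $M$ on these paths contributes less than $2\kappa$. Each contract of $M'$ on them has $\theta'_w\le1-\theta'_u<\hf+\kappa$, so by \eqref{len} it contributes at most $2(\theta'_u-\hf)^++2\kappa+\zeta$, with $u\in H$. By Lemma \ref{rise}(i), the sum over all paths is $O(\Gamma)$. Hence there are $O(\Gamma/\gamma)$ women in this case.

\medskip\noindent\emph{Case (ii): crowded lost women.} Let there be $h_2$ of them. Their pairs that are open in $M$ have mass at least $h_2/2-O(\kappa m)$. Each such pair is closed in $M'$ at its man $u$. For $u\in H$, the mass involved is at most $(c'_u-c_u)^+\le(\theta'_u-\hf)^++|c_u-\hf|$. These bounds sum to $O(\Gamma)$ by Lemma \ref{rise}(i). For $u\notin H$ we have $\theta'_u<\hf+\delta$, so the pair is a window pair and is counted in $\Xi$. Thus $h_2\le2\Xi+O(\Gamma)$.

\medskip\noindent\emph{Case (iii): lost women in active clusters who are not crowded.} Let there be $h_3$ of them. Call a new man $u$ \emph{central} if he lies in an active cluster and $|\theta'_u-\hf|\le\gamma$. We first show that all but $O(\Gamma/\gamma)$ of the new men with $\theta'_u>0$ are central.

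Let $w$ be the partner of such a man in $M'$. Their contract is not a level contract, since $u$ is outer. Set aside the men for whom $w\in W$, or the pair of $w$ in $M$ is irregular, or $\zeta\ge\gamma/2$. By Lemmas \ref{rise}(ii) and \ref{first}(ii), there are $O(\Gamma/\gamma)$ of them. For each of the others, \eqref{newman} gives
\[
\hf-s_w+\kappa\le\theta'_w\le\theta_w<\hf+\kappa .
\]
So $w\in L$ and $\theta'_u<\hf+\delta$. Both values are positive, so the contract is social. By \eqref{len}, $\ell\le2\delta+2\kappa+\gamma/2\le\gamma$. Then $u$ is central by (P2).

Now consider the pairs joining the $h_3$ women to outer men. Their mass is at least $h_3/2-O(\kappa m)$. By Lemma \ref{outcome}(ii), each such pair $(u,w)$ has a new man, and lies in neither $N_w$ nor $N'_u$. We divide these pairs into three groups.
\begin{itemize}
\item The man is not central. These pairs have mass $O(\Gamma/\gamma)$, because $\theta'_u=0$ implies $c'_u=0$.
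\item The man is central and lies in a different cluster from the woman. These pairs have mass at most $h_3/8$, because the women are not crowded.
\item The man is central and lies in the woman's cluster. In each cluster, apply Lemma \ref{coh} to the women of this case and the central men, with the segments $N_w$ and $N'_u$. By Lemma \ref{men}, the total mass is at most
\[
0.03h_3+(0.03+2\gamma)\cdot2h+O(\Gamma)\le0.03h_3+0.08h+O(\Gamma).
\]
\end{itemize}
Therefore $0.345h_3\le0.08h+O(\Gamma/\gamma)$, and so $h_3\le h/4+O(\Gamma/\gamma)$.

\medskip
Adding the three cases gives $h\le h/4+2\Xi+O(\Gamma/\gamma)$.
\end{proof}

We can now prove the performance guarantee.

\begin{theorem}\label{main}
There is a constant $c>0$ such that MAX HRSS, with ties allowed on both sides, is approximable in deterministic polynomial time within
\[
\frac32-\frac{c}{\log^8n\,\log\log n}
\]
on instances with $n\ge4$ agents. In particular this holds for MAX HRT and MAX SMTI.
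\end{theorem}
\begin{proof}
By Proposition \ref{clone} it suffices to treat SMISS. If \eqref{tight} fails, then
\[
|x|<\Bigl(\frac32-\frac{\eta\kappa}{2\gamma}\Bigr)m,\qquad\text{where}\quad\frac{\eta\kappa}{\gamma}=\Theta\Bigl(\frac{\gamma^8}{\log(1/\gamma)}\Bigr)
\]
for fixed $\varepsilon$. So $M$ already achieves the stated ratio.

Suppose that \eqref{tight} holds. Lemma \ref{lost} and \eqref{xi} give $\delta h=O(\delta^2m+\delta\Gamma/\gamma)$. We have $\delta^2\le\kappa$ and $\delta/\gamma\le\varepsilon$. For small $\varepsilon$, Lemma \ref{cost} therefore gives $\Gamma=O(g^++\kappa m)$. By Lemmas \ref{force} and \ref{lost}, and since $\kappa/\gamma=\varepsilon\delta$,
\[
\delta\Phi=O(\Xi+\Gamma/\gamma)=O(\Xi+\varepsilon\delta m+g^+/\gamma).
\]
Taking expectations and using Lemma \ref{force} and \eqref{xi}, we obtain an absolute constant $K$ with
\[
\frac{q\delta m}{6}\le K\Bigl(q^2\delta m+\varepsilon\delta m+\frac{\Ex\,g^+}{\gamma}\Bigr).
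\]
Choose $q\le1/(24K)$. Then choose $\varepsilon\le q/(24K)$, small enough for the earlier requirements. It follows that $\Ex\,g^+\ge q\gamma\delta m/(12K)$. So the algorithm finds a matching of size $(1+\Omega(\gamma^3))m$. As $|x|\le\frac32m$, the ratio in this case is at most $\frac32-\Omega(1/\log^3n)$.
\end{proof}

\section{Limits on further improvement}\label{limits}
We use the construction of \cite{AIKMP13,HW13}. Given a graph $G$ on the vertices $1,\dots,k$, create men $u_i,u_i'$ and women $w_i,w_i'$ with the strict lists
\[
u_i:\ w_i,\ [w_j],\ w_i'\qquad w_i:\ u_i,\ [u_j],\ u_i'\qquad u_i':\ w_i\qquad w_i':\ u_i .
\]
In the brackets, $j$ runs through the neighbours of $i$ in increasing order. The acquainted pairs are the pairs $(u_i,w_j)$ with $i$ and $j$ adjacent. The next lemma is from \cite{AIKMP13}, and we include a short proof.

\begin{lemma}\label{is}
A maximum socially stable matching has size $k+\alpha(G)$, where $\alpha(G)$ is the independence number. Any socially stable matching $M$ yields an independent set of size at least $|M|-k$ in polynomial time.
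\end{lemma}
\begin{proof}
Given an independent set $S$, take $(u_i,w_i')$ and $(u_i',w_i)$ for $i\in S$, and $(u_i,w_i)$ for $i\notin S$. Every acquainted pair has an end with its first choice, so this matching is socially stable.

Conversely, let $V$ be the set of $i$ with $(u_i,w_i)\notin M$. Consider the instance formed by the agents $u_i,w_i$ for $i\in V$ and the acquainted pairs among them. The restriction of $M$ to it is stable. This instance is symmetric in the two sexes, and all its stable matchings match the same agents \cite{GS85}. So the men and the women left unmatched by the restriction have the same index set $S$. By stability $S$ is independent, and $|M|\le(k-|S|)+2|S|$.
\end{proof}

\begin{proposition}\label{vc}
Let $\beta$ be non-increasing with values in $[0,\hf]$. If MAX SMISS with strict lists is approximable within $3/2-\beta(n)$, then Vertex Cover on $k$ vertices is approximable within $2-\frac43\beta(4k)$.
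\end{proposition}
\begin{proof}
By the Nemhauser--Trotter reduction \cite{NT75}, we may assume that a minimum cover has size $\tau\ge k/2$. Put $\varrho=3/2-\beta(4k)$. Lemma \ref{is} yields a cover of size at most
\[
2k-(2k-\tau)/\varrho\le(4-3/\varrho)\tau\le\bigl(2-\tfrac43\beta(4k)\bigr)\tau.\qedhere
\]
\end{proof}

Thus a saving of $\omega(1/\sqrt{\log n})$ in Theorem \ref{main} would improve on \cite{Kar09}. By \cite{OAI26}, a constant saving would imply P=NP. The proof of Theorem \ref{main} compares the output with $|x|$, and for that comparison an inverse polylogarithmic saving is the most one can obtain.

\begin{proposition}\label{gap}
For infinitely many $n$ there is an SMISS instance with $n$ agents in which $|x|$ is at least $3/2-O(\log\log n/\log n)$ times the size of a maximum socially stable matching.
\end{proposition}
\begin{proof}
Erd\H{o}s's deletion argument \cite{Erd59}, applied to random graphs of average degree about $\log^2k$, gives graphs $G$ with $k$ vertices, girth $t=\Omega(\log k/\log\log k)$ and $\alpha(G)=O(k/\log k)$.

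Let $Q$ be the set of $z\in[0,1]^k$ with $z_i+z_j\le1$ on all edges. For $z\in Q$, give mass $1-z_i$ to $(u_i,w_i)$, mass $z_i$ to each of $(u_i,w_i')$ and $(u_i',w_i)$, and mass $0$ to the other pairs. This is an affine map from $Q$ into $P$. Every top segment of an agent with index $i$ has mass $0$, $1$, $z_i$ or $1-z_i$.

The constant vector $z_i=\hf-\frac1{2t}$ satisfies all odd-cycle inequalities. By a theorem of Lov\'asz and Schrijver \cite{LS91}, any such point of $Q$ is, for each $i$, a convex combination of points of $Q$ with $z_i\in\{0,1\}$. Its image therefore satisfies \eqref{lift}, and has total mass $(\frac32-\frac1{2t})k$. By Lemma \ref{is}, the optimum is $k+O(k/\log k)$.
\end{proof}

\section{Open problems}\label{open}
We have not determined the best possible saving. The natural target is the ratio $3/2-\Omega(1/\sqrt{\log n})$, which would match what is known for Vertex Cover. Proposition \ref{gap} shows that a stronger relaxation would be needed to certify it.

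For the present linear program, the true saving lies between $\Omega(1/(\log^8n\log\log n))$ and $O(\log\log n/\log n)$. Most of our loss arises in the first stage, since the second stage gains $\Omega(1/\log^3n)$ whenever \eqref{tight} holds. Our constants are also very small, and it would be interesting to find a combinatorial algorithm with a similar guarantee.

\end{document}
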